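\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{definition}{Definition}[subsection]
\newenvironment{defi}{\begin{definition}\rm}{\end{definition}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newenvironment{exam}{\begin{example}\rm}{\end{example}}
\newenvironment{proo}{\par\noindent{\bf Proof :}}{\hfill$\square$\par\bigskip}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
\def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\F{\mathbb F}
\def\fa{\mathfrak a} \def\fc{\mathfrak c} \def\fg{\mathfrak g}
\def\fh{\mathfrak h} \def\fm{\mathfrak m} \def\fr{\mathfrak r}
\def\ft{\mathfrak t} \def\fz{\mathfrak z} \def\fsl{\mathfrak{sl}}
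\def\cA{\mathcal A} \def\cH{\mathcal H} \def\cO{\mathcal O} \def\cW{\mathcal W}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large On the Chevalley morphism of graded reductive}

\medskip

{\bf\Large groups over arbitrary base schemes}

\bigskip\bigskip

{\bf Abstract}
\end{center}

Let $\mu_m$ act on a reductive group scheme $G$ over a scheme $S$. We extend the Chevalley restriction theorem of Chaput and Romagny, which concerns $m=1$, to the action of $G_0$ on the degree one part $\fg_1$ of the Lie algebra. We prove that, \'etale locally on $S$, the quotient $\fg_1/G_0$ is the quotient of a subbundle of $\fg_1$ by a finite flat model of the little Weyl group. The only assumption is that no residue characteristic is at once a divisor of $m$ and a torsion prime of the root system. We show that the conclusion fails, for a suitable grading, at every torsion prime of every simple root system. When $m$ is invertible, we determine exactly when the \'etale little Weyl group suffices.

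\section{Introduction}

Let $G$ be a reductive group scheme over a scheme $S$, with Lie algebra $\fg$, and let $m\ge1$. A {\em grading} of $G$ is an action of $\mu_m$ by group automorphisms. It gives a decomposition $\fg=\bigoplus_{i\in\Z/m}\fg_i$, and the identity component $G_0$ of the fixed subgroup acts on $\fg_1$. We write $\fg_1/G_0$ for the spectrum of the sheaf of invariant functions. For $m=1$ this is the adjoint quotient. A Chevalley restriction theorem identifies $\fg_1/G_0$ with the quotient of a linear subspace of $\fg_1$ by a finite group.

Such theorems are known in two situations. The first is $m=1$, over any base. Building on Springer and Steinberg \cite{SS}, Chaput and Romagny \cite[Theorem 1]{CR} proved that $\ft/W\to\fg/G$ is an isomorphism for all split simple groups other than $Sp_{2n}$, and they computed the quotient for $Sp_{2n}$. Bouthier and \v{C}esnavi\v{c}ius \cite{BC} extended the isomorphism to the reductive groups whose roots have nowhere vanishing differentials. For recent work on the remaining groups and on the coadjoint action, see Spice and Tsai \cite{ST} and Shi \cite{Sh}. In the second situation $m$ is arbitrary but the base is a field. Characteristic $0$ is due to Kostant and Rallis \cite{KR} for $m=2$ and to Vinberg \cite{Vi} in general. Levy \cite{Le1,Le2} treated good odd characteristic not dividing $m$.

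Here we allow both $m$ and $S$ to be arbitrary. Gradings in this generality occur in the Moy--Prasad filtrations of $p$-adic groups, see \cite{RLYG,FR}. Recall from \cite{St2} the torsion primes of the irreducible root systems: there is none for $A_n$ and $C_n$; they are $2$ for $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ and $G_2$; they are $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$. Our main result is the following (see theorem~\ref{theo_local} and subsection~\ref{sub_global}).

\bigskip

\noindent{\bf Theorem 1}
{\em Let $G$ be a graded reductive group scheme over $S$. Assume that there is no point $s\in S$ whose residue characteristic both divides $m$ and is a torsion prime of the root system of $G_{\bar s}$. Then, \'etale locally on $S$, there are a subbundle $\fc\subset\fg_1$ and a finite locally free group scheme $\cW$ acting linearly on $\fc$ such that:

{\rm (i)} the inclusion induces an isomorphism $\fc/\cW\to\fg_1/G_0$, and the same holds for the quotients formed after any base change;

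{\rm (ii)} in every geometric fibre of characteristic $0$, $\fc$ is a Cartan subspace and $\cW$ is its little Weyl group, in the sense of Vinberg.}

\bigskip

We construct $\fc$ and $\cW$ explicitly. In a characteristic dividing $m$, the space $\fg_1$ contains no nonzero semisimple element, and $\cW$ is not \'etale unless $\fc=0$.

When $m$ is invertible on $S$ the assumption of the theorem is empty, and there is a more canonical statement. Call a $\mu_m$-stable maximal torus $T$ a {\em Cartan torus} if in every geometric fibre $\dim\ft_1$ is as large as possible. Let $C\subset T$ be the largest subtorus on which the generators of $\mu_m$ are annihilated by the $m$-th cyclotomic polynomial. Then $\ft_1=\Lie(C)_1$, and $W=N_{G_0}(C)/Z_{G_0}(C)$ acts on $\ft_1$. Call a point $s\in S$ {\em exceptional} if some root of $T_{\bar s}$ is nontrivial on $C_{\bar s}$ although its differential vanishes on $\ft_{1,\bar s}$. In subsection~\ref{sub_tame} we prove:

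\bigskip

\noindent{\bf Theorem 2}
{\em Assume that $m$ is invertible on $S$. Then Cartan tori exist \'etale locally on $S$. For any Cartan torus, $W$ is finite \'etale and the Chevalley morphism $\pi:\ft_1/W\to\fg_1/G_0$ is schematically dominant. Exceptional points have residue characteristic $2$, and $\pi$ is an isomorphism if and only if $\cO_{S,s}$ has no $2$-torsion for every exceptional point~$s$.}

\bigskip

For $m=1$ we have $C=T$, and we recover the isomorphism theorems of \cite{CR} and \cite{BC}. Over a field, we get the restriction theorem in every odd characteristic prime to $m$, good or bad. In characteristic $2$ all the exceptions are caused by subgroups built from two examples: $SL_2$, which accounts for $Sp_{2n}$, and $Spin_8$ graded by triality. They occur for instance in type $E_7$ with $m=7$ (example~\ref{ex_E7}).

One would like to have theorem~1 with no assumption at all. In section~\ref{sec_torsion} we show that this is impossible, whatever the choice of $\cW$.

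\bigskip

\noindent{\bf Theorem 3}
{\em Let $G$ be a split simple group over $\Z$ and let $p$ be a torsion prime of its root system. Grade $G$ by the height of the roots modulo $m=p$. Over a discrete valuation ring of characteristic $0$ and residue characteristic $p$, let $\fc\subset\fg_1$ be a subbundle whose geometric generic fibre is a Cartan subspace. Then $\fc\to\fg_1/G_0$ is not finite.}

\bigskip

Thus, for a split simple group over $\Z_{(p)}$, the conclusion of theorem~1 holds for all gradings if and only if $p$ is not a torsion prime of the root system. At a torsion prime dividing $m$, we do not classify the individual gradings for which it holds.

As in \cite{SS} and \cite{CR}, we extend a function to the regular locus and then exclude poles. There are two main differences. First, we restrict functions to the nilspace of a generic element of the special fibre, which need not be commutative but has very few invariants. Second, we treat nonreduced bases by showing that restriction is injective on invariant polar parts (lemma~\ref{lemm_poles}).

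The article is organized as follows. The rest of this section fixes notations and reduces the problem to a discrete valuation ring. Section~\ref{sec_simple} computes the invariants of the simple factors of a generic nilspace, and section~\ref{sec_engel} proves the restriction theorem to this nilspace. Theorems~1 and~2 are deduced in section~\ref{sec_chevalley}, and section~\ref{sec_torsion} proves theorem~3.

\subsection{General notations}\label{sub_notations}

We fix a prime $p$ and write $m=qm'$, where $q$ is a power of $p$ and $p\nmid m'$. Let $R$ be the strict henselization of $\Z_{(p)}$, let $k=\overline{\F}_p$ be its residue field, and let $K=\overline\Q$ be an algebraic closure of its fraction field. The semisimple part of an element $x$ of a Lie algebra is $x_s$.

If $L$ acts on an affine scheme $X$, then $X/L$ is the spectrum of the ring of invariants. Its formation commutes with flat base change. A vector is {\em unstable} if $0$ lies in its orbit closure. We use Seshadri's theorem \cite{Se} in the following form.

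\medskip

\noindent(S) {\em If a reductive group $L$ over $B=R$ or $k$ acts on an affine $B$-scheme $X$ of finite type, then $X/L$ is of finite type and $X\to X/L$ is surjective. Two geometric points have the same image if and only if their orbit closures meet.}

\medskip

\noindent With the graded Nakayama lemma, this gives Hilbert's criterion.

\medskip

\noindent(H) {\em Let $V$ be a representation of $L$ and $I\subset B[V]^L$ a graded subalgebra. If all common zeroes in $V(k)$ of the homogeneous elements of positive degree of $I$ are unstable, then $B[V]^L$ is finite over $I$.}

\medskip

For an $R$-module $E$ and a representation $V$ of a reductive $R$-group $L$, we put $E[V]=E\otimes_RR[V]$. We will compare functors of the form $E\mapsto E[V]^L$, or their fixed points under a finite group. {\em A natural graded map between two such functors is bijective as soon as it is so for all $E=R/p^\nu$.} Indeed, a limit in each degree gives the case where $E$ is the completion of $R$. Faithful flatness then gives $E=R$, and direct sums and filtered colimits give all $E$. If the source functor is exact, the case $E=k$ suffices, by induction on $\nu$.

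\subsection{Notations on graded groups}

A subgroup is {\em graded} if it is $\mu_m$-stable as a subscheme. The fixed locus of $\mu_m$ on a smooth separated scheme is smooth, and its tangent spaces are the degree $0$ parts of the ambient ones. The group $G_0$ is reductive. See \cite[A.8.10, A.8.12]{CGP} and \cite[3.1.3]{Co}. Over $R$ we fix a generator $\zeta$ of $\mu_{m'}(R)$ and denote by $\sigma$ the corresponding automorphism of $G$.

Over an algebraically closed field of characteristic $0$, a {\em Cartan subspace} is a maximal commutative subspace $\fc\subset\fg_1$ consisting of semisimple elements. Its {\em little Weyl group} is the finite group $N_{G_0}(\fc)/Z_{G_0}(\fc)$. By \cite{Vi}, the Cartan subspaces are $G_0$-conjugate, they are the spaces $\ft_1$ of the Cartan tori, and the restriction theorem holds. Their dimension is the {\em rank} of the grading. The little Weyl group of $\ft_1$ is the group $W$ above, since $C$ is the smallest torus whose Lie algebra contains $\ft_1$.

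\subsection{Reduction to a discrete valuation ring}

\begin{lemm}\label{lemm_rigid}
A graded reductive group over a strictly henselian local ring $A$ comes by base change from $R$ if the residue characteristic is $p$, and from $\overline\Q$ if it is $0$. The same holds for a graded reductive group together with a graded maximal torus.
\end{lemm}

\begin{proo}
The group, or the pair, is split and hence comes from $\Z$. The grading is a homomorphism $\theta$ from $\mu_m$ to its automorphism group scheme. It meets finitely many components, so it factors through a smooth affine open subgroup $\cA$. The scheme $\cH=\underline{\Hom}(\mu_m,\cA)$ is smooth, and so is the action map $\cA\times\cH\to\cH\times\cH$ \cite[XI, \S\S4--5]{SGA}. The orbits of the $k$-points of $\cH_k$ are therefore open, and they cover $\cH_k$. Choose a $k$-point whose orbit contains the image of the closed point of $\Spec A$, and lift it to $\theta'\in\cH(R)$. The transporter from $\theta'_A$ to $\theta$ is smooth over $A$ with nonempty closed fibre, so it has a section. The argument in characteristic $0$ is the same.
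\end{proo}

In particular every graded reductive group over $k$ lifts to $R$.

\begin{lemm}\label{lemm_tori}
Let $G$ be a graded reductive group over $R$.

{\rm(1)} $G_k$ has a graded maximal torus, which can be chosen in a graded Borel subgroup if $p\nmid m$. Such a torus, or such a pair, lifts to $R$.

{\rm(2)} A graded central isogeny $G'\to G$ induces a faithfully flat map $G'_0\to G_0$.

{\rm(3)} Assume $p\mid m$. Then $\ft_1=0$ for every graded torus. Replacing $G$ by the simply connected cover of its derived group changes neither $\fg_1$ nor its invariants. The nonzero homogeneous elements of $k[\fg_1]^{G_0}$ have degree divisible by $q$.
\end{lemm}

\begin{proo}
(1) Being connected, $\mu_q$ acts through a homomorphism to $G_k^{ad}$. Its image is central in its connected centralizer, which is reductive, so it lies in a torus. Hence $(G_k^{\mu_q})^0$ has maximal rank. By \cite[7.5]{St1}, $\sigma$ preserves a Borel pair of this group. The lifting follows from the smoothness of the fixed locus in the scheme of maximal tori or of Borel pairs.

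(2) The kernel is quasi-finite. Both groups are smooth with connected fibres, and they have the same dimension, as one sees over $K$.

(3) The connected group $\mu_q$ acts trivially on any graded torus, so $\ft_1=0$ and $\fg_1$ lies in the sum of the root spaces. Together with (2) this gives the second assertion. Finally $\mu_q$ acts on $\fg_1$ by homotheties, through $(G^{ad})_0$, which by (2) has the same invariants as $G_0$.
\end{proo}

\section{On the invariants of some graded simple groups}\label{sec_simple}

\subsection{Nilpotent elements are unstable}

The first lemma is a standard application of Kempf's theory.

\begin{lemm}\label{lemm_kempf}
Let $V$ be a representation of a reductive $k$-group $L$, and let $\tau$ be an automorphism of the pair $(L,V)$ of finite order prime to $p$. An eigenvector $x$ of $\tau$ which is unstable for $L$ is unstable for $(L^\tau)^0$.
\end{lemm}

\begin{proo}
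Choose a length function on cocharacters which is invariant under $L$ and $\tau$. By \cite{Ke}, the indivisible cocharacters optimal for $x$ all define the same parabolic subgroup $P$, and each maximal torus of $P$ contains exactly one of them. They depend only on the line $kx$, so $\tau$ permutes them and preserves $P$. By \cite[7.5]{St1}, $\tau$ preserves a maximal torus of $P$. It therefore fixes an optimal cocharacter.
\end{proo}

\begin{prop}\label{prop_unstable}
Let $H$ be a graded reductive $k$-group. Assume either that $p\nmid m$, or that $H$ is simple and simply connected and $p$ is not a torsion prime of its root system. Then every nilpotent $x\in\fh_1$ is $H_0$-unstable.
\end{prop}

\begin{proo}
Nilpotent elements are $H$-unstable, so the case $p\nmid m$ follows from lemma~\ref{lemm_kempf}. In the second case, either $p$ is good, or $(H,p)$ is $(Sp_{2n},2)$ or $(G_2,3)$.

For good $p$ we use Richardson's tangent space argument \cite{Ri}, as in \cite{Vi,Le2}. In type $A$ replace $SL_n$ by $GL_n$. By lemma~\ref{lemm_tori}(2) this does not change the nilpotent $H_0$-orbits in $\fh_1$. Now $H$ has finitely many nilpotent orbits, and the tangent space of such an orbit $O$ at $y$ is $[\fh,y]$ \cite[\S2]{Ja}. For $y\in O\cap\fh_1$ we get
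$$T_y(O\cap\fh_1)\subset[\fh,y]\cap\fh_1=[\fh_0,y]\subset T_y(H_0y).$$
So $H_0y$ is open in $O\cap\fh_1$, and there are finitely many nilpotent $H_0$-orbits in $\fh_1$. A homogeneous invariant of positive degree thus takes finitely many values on $kx$, and vanishes at $x$.

In the two remaining cases we use induction on the rank of $H$, and we may assume $x\ne0$. Let $V$ be the standard representation, of dimension $2n$ or $7$. The grading is a homomorphism $\mu_m\to H^{ad}\subset PGL(V)$. It lifts to $GL(V)$, so $V$ is graded and $x$ has degree $1$. Choose a nonzero homogeneous vector $v\in\ker x\cap\mathrm{im}\,x$. It is isotropic. The scheme of isotropic lines is $\mathbb P^{2n-1}$, or a five-dimensional quadric in characteristic $3$, and in both cases it is the quotient of $H$ by a smooth parabolic subgroup. So the stabilizer $P$ of $kv$ is a graded parabolic subgroup, and $x\in\Lie P$.

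The Levi subgroups of $P$ form a torsor under its unipotent radical, which is a successive extension of $\mu_m$-modules. Hence one of them, $L$, is graded. The sum $\lambda$ of the coroots of the unipotent radical is a central cocharacter of $L$ fixed by $\mu_m$. The limit of $\lambda(t)x$ at $t=0$ is a nilpotent element of $\Lie(L^{der})_1$. Since $L^{der}$ is $Sp_{2n-2}$ or $SL_2$, this limit is unstable by induction.
\end{proo}

\subsection{Elementary groups}

A graded reductive $R$-group $H$ is called {\em elementary} if $\ad x$ is nilpotent on $\fh_k$ for all $x\in\fh_1(k)$. Equivalently, $x_s$ always lies in the Lie algebra $\fz$ of the center of $H_k$.

\begin{prop}\label{prop_elementary}
Let $H$ be elementary, simple and simply connected. If $p\mid m$, assume that $p$ is not a torsion prime of its root system. Then one of the following holds.

{\rm(a)} All elements of $\fh_1(k)$ are nilpotent, and $E[\fh_1]^{H_0}=E$ for all $R$-modules $E$.

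{\rm(b)} There is a homogeneous $f\in R[\fh_1]^{H_0}$, nonzero modulo $p$, whose zeroes in $\fh_1(k)$ are the nilpotent elements, and $E[\fh_1]^{H_0}=E[f]$ for all $R$-modules $E$.

\noindent In case {\rm(b)} with $p\nmid m$, we have $p=2$, $\deg f=2$ and $\dim\fz_1=1$; moreover either $H=SL_2$ and $m=1$, or $H=Spin_8$, $m=3$ and $H_0=G_2$. In case {\rm(b)} with $p\mid m$, we have $\deg f=q$, and every $v\in\fh_1(R)$ with $f(v)\in R^\times$ is semisimple over $K$.
\end{prop}

\begin{proo}
By subsection~\ref{sub_notations}, it is enough to prove the equalities for $E=k$. If all elements of $\fh_1(k)$ are nilpotent, proposition~\ref{prop_unstable} gives (a). Assume from now on that some $x\in\fh_1(k)$ has $x_s\ne0$. Then $x_s\in\fz$ and $\sigma(x_s)=\zeta x_s$. Inner automorphisms act trivially on $\fz$, so the order of $\sigma$ as an outer automorphism is exactly $m'$. In particular $m'\le3$.

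The ring $k[\fh_1]^{H_0}$ is a normal graded domain. We will use that it is a polynomial ring in one homogeneous generator as soon as it has dimension~$1$.

\medskip

\noindent{\em First case: $p\nmid m$.} Fix a graded Borel pair, with root vectors $x_\alpha$ and coroots $h_\alpha$.

If $m=1$, all $h_\alpha$ are central over $k$. So the Cartan matrix vanishes modulo $p$, which forces $H=SL_2$ and $p=2$. We take $f=\det$.

If $m=2$, then $p$ is odd and $\sigma$ is outer. Unless $H=SL_3$, it exchanges two orthogonal simple roots $\alpha,\beta$. Then $h_\alpha-h_\beta\in\fh_1(k)$ is semisimple and not central. If $H=SL_3$, then $\fh_1(k)$ consists of the traceless symmetric matrices in a suitable basis, and contains $\mathrm{diag}(1,-1,0)$. So $m=2$ does not occur.

If $m=3$, then $H=Spin_8$, and $p=2$ since $\fz\ne0$. Choose a pinning whose three extremal root vectors are permuted by $\sigma$. If $\alpha$ is the central simple root, then $\sigma x_\alpha=cx_\alpha$ with $c^3=1$. Let $\beta$ be the sum of the simple roots. The pinned triality acts on $x_\beta$ and $x_{-\alpha-\beta}$ by signs, hence trivially. So $\sigma$ multiplies $x_\alpha+x_\beta+x_{-\alpha-\beta}$ by $c$, and the opposite sum by $c^{-1}$. Both sums are regular semisimple in a subalgebra $\fsl_3$, so neither lies in $\fh_1$. Therefore $c=1$, the group $H_0$ is $G_2$, and $\fh_{1,K}$ is its $7$-dimensional representation. We take for $f$ an invariant quadratic form which is nonzero modulo $2$.

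In both surviving cases $\fz_1=\ft_1(k)$ is a line. If $\gamma$ is an extremal simple root, it is spanned by
$$\sum_{j\in\Z/m}\zeta^{-j}\sigma^jh_\gamma=\Big[\sum_j\sigma^jx_\gamma\,,\ \sum_j\zeta^{-j}\sigma^jx_{-\gamma}\Big]\in[\fh_0,\fh_1].$$
For $y\in\fh_1(k)$, the vector $y_s\in\fz_1$ is fixed by $H_0$ and $y-y_s$ is unstable. So every invariant takes the same value at $y$ and $y_s$, and $k[\fh_1]^{H_0}$ embeds in $k[\fz_1]$. An invariant linear form kills $[\fh_0,\fh_1]$, hence is zero. It follows that $k[\fh_1]^{H_0}=k[f]$, and that $f(y)=0$ if and only if $y_s=0$.

\medskip

\noindent{\em Second case: $p\mid m$.} Since $\fz\ne0$ and $p$ is not a torsion prime, either $H=SL(V)$, or $H=Sp(V)$ and $p=2$. Then $\fz$ consists of the scalars, so each element of $\fh_1(k)$ has a single eigenvalue on $V_k$. The homomorphism $\mu_q\to PGL(V)$ lifts to $GL(V)$. This gives $V=\bigoplus_{i\in\Z/q}V_i$ with $\fh_1V_i\subset V_{i+1}$, and the connected group $H_0$ preserves each $V_i$. As $x$ is invertible, the $V_i$ all have the same rank $d$. There are three possibilities:

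\smallskip

(i) $H=SL(V)$, $m=q$, and $\fh_1$ consists of all maps of degree $1$;

(ii) $H=SL(V)$, $m=2q$ with $p$ odd, $\sigma$ is minus the adjoint for a perfect symmetric or alternating form, and $\fh_1$ consists of the self-adjoint maps of degree $1$;

(iii) $H=Sp(V)$, $m=q$ with $p=2$, and $\fh_1$ consists of the skew-adjoint maps of degree~$1$.

\smallskip

\noindent In (ii) and (iii), $\mu_q$ preserves the form up to a scalar, so the form pairs $V_i$ with $V_{a-i}$ for some $a$. The map $y\mapsto\langle y\,\cdot,\cdot\rangle$ identifies $\fh_1$ with the forms pairing $V_i$ with $V_{a-1-i}$ which have the same symmetry as $\langle\,,\rangle$ in (ii), and are symmetric in (iii).

Put $d_0=2$ if $\langle\,,\rangle$ is alternating and pairs some $V_j$ with itself. Otherwise put $d_0=1$ and $j=0$. Note that $d_0=2$ in the alternating case of (ii), because $q$ is odd. There is a graded decomposition $V_k=V'\oplus V''$, orthogonal in (ii) and (iii), with $\dim V'_i=d_0$ for all $i$. By the above description, some element of $\fh_1(k)$ is invertible on $V'$ and zero on $V''$. It has a single eigenvalue, so $V''=0$ and $d=d_0$.

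For $y\in\fh_1(K)$, the endomorphism $y^q$ of $V_j$ is a scalar $f(y)$. This is clear if $d=1$. If $d=2$, it holds because $y^q$ is self-adjoint for a symplectic form in dimension $2$. This defines $f\in R[\fh_1]^{H_0}$, of degree $q$. Over $k$, the value $f(y)$ is the $q$-th power of the eigenvalue of $y$, so it vanishes exactly when $y$ is nilpotent. By proposition~\ref{prop_unstable} and (H), the ring $k[\fh_1]^{H_0}$ has dimension $1$. By lemma~\ref{lemm_tori}(3) it equals $k[f]$. Finally, if $f(v)\in R^\times$ then $v$ is invertible, so $v^q=f(v)$ on every $V_i$, and $v$ is semisimple over $K$.
\end{proo}

\section{Restriction to an Engel subgroup}\label{sec_engel}

In this section $G$ is any graded reductive $R$-group, with no assumption on $p$.

\subsection{Regular elements}

For $x\in\fg_1(k)$ let $M(x)$ be the connected centralizer of $x_s$ in $G_k$. It is reductive of maximal rank, and its roots are those whose differential kills $x_s$ \cite[9.1, 11.8, 13.19]{Bo}. Its Lie algebra is the nilspace of $\ad x$. It is graded, since it is also the connected centralizer of the homogeneous element $x^{[p]^j}$ for large $j$.

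Let $\ell$ be the minimum of $\dim M(x)$, and let $\delta\in R[\fg_1]^{G_0}$ be the coefficient of $t^\ell$ in $\det(t-\ad x)$. We write $\Reg(\fg_1)$ for the open subscheme where $\delta$ is invertible. Its $k$-points are the $x$ with $\dim M(x)=\ell$.

\begin{defi}
Let $T$ be a graded maximal torus with roots $\Phi$, and let $\Psi\subset\Phi$ be $\sigma$-stable with $\Psi=\Phi\cap\Z\Psi$. Let $M\supset T$ be the graded reductive subgroup with roots $\Psi$, that is, the connected centralizer of $Z(M)=\bigcap_{\alpha\in\Psi}\ker\alpha$. Let $\fm_1^\circ\subset\fm_1$ be the open subscheme where $\ad x$ is invertible on $\fg/\fm$. We call $M$ an {\em Engel subgroup} if it is elementary and $\fm_1^\circ(k)\ne\emptyset$.
\end{defi}

For such an $M$ and $x\in\fm_1^\circ(k)$, we have $M(x)=M_k$. Let $N$ be the normalizer of $Z(M)$ in $G_0$. The normalizer of $Z(M)$ in $G$ is smooth with Lie algebra $\fm$ \cite[XI, \S5]{SGA}. Taking fixed points, we see that $N$ is smooth and contains $M_0$ as an open subgroup. It normalizes $M$, and $N(R)/M_0(R)$ is finite.

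The next proof adapts Vinberg's argument for the conjugacy of Cartan subspaces.

\begin{lemm}\label{lemm_regular}
Engel subgroups exist. For each of them the action map $b:G_0\times\fm_1^\circ\to\fg_1$ is smooth. Over $A=R/p^\nu$, its image is $\Reg(\fg_1)$, and restriction is an isomorphism
$$A[\Reg(\fg_1)]^{G_0}\longrightarrow A[\fm_1^\circ]^N.$$
\end{lemm}

\begin{proo}
Let $y\in\Reg(\fg_1)(k)$. Lifting a graded maximal torus of $M(y)$ to $G$, we get a subgroup $M'$ as in the definition, with special fibre $M(y)$. The open subset $(\fm'_1)^\circ(k)$ contains $y$. The nilspace of any of its elements lies in $\fm'_k$, hence equals $\fm'_k$ by minimality of $\ell$. By density $M'$ is elementary, so it is an Engel subgroup.

Now let $M$ be any Engel subgroup. For a geometric point $x$ of $\fm_1^\circ$, the map $\ad x:(\fg/\fm)_0\to(\fg/\fm)_1$ is bijective. So $[\fg_0,x]+\fm_1=\fg_1$, and $b$ is smooth. The images of the special fibres of the maps $b$ for $M$ and for $M'$ are nonempty and open, so they meet. Hence $M(y)$ is $G_0(k)$-conjugate to $M_k$. It follows that $\dim M_k=\ell$ and that $y$ is in the image of $b$. This determines the image over $A$.

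Over $A$, the scheme $b^{-1}(\fm_1^\circ)$ is smooth and contains $N\times\fm_1^\circ$ as a smooth closed subscheme. If $(g,x)$ is one of its $k$-points, then $gM_kg^{-1}=M(gx)=M_k$, so $g\in N(k)$. The two schemes are therefore equal. Consequently, if $f\in A[\fm_1^\circ]^N$, the function $(g,x)\mapsto f(x)$ satisfies the descent condition for the faithfully flat map $b$. It descends to the unique invariant extension of $f$ to $\Reg(\fg_1)$.
\end{proo}

\subsection{The extended function has no poles}

\begin{lemm}\label{lemm_poles}
Let $M$ be an Engel subgroup such that every nilpotent element of $\fm_1(k)$ is $M_0$-unstable. For $A=R/p^\nu$, restriction induces an injection
$$\big(A[\fg_1][1/\delta]\,/\,A[\fg_1]\big)^{G_0}\longrightarrow A[\fm_1][1/\delta]\,/\,A[\fm_1].$$
\end{lemm}

\begin{proo}
The function $\delta$ is nonzero modulo $p$ on $\fg_1$ and on $\fm_1$, so both quotient modules are flat over $A$. Filtering them by the powers of $p$, we reduce to $A=k$.

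We first show that $\fm_1\to\fg_1/G_0$ is surjective over $k$. The map $k[\fg_1]^{G_0}\to k[\fm_1]^{M_0}$ is injective by lemma~\ref{lemm_regular}. A $G_0$-unstable element of $\fm_1$ is nilpotent, hence $M_0$-unstable. So this map is finite by (H), and the surjectivity follows from (S).

Let $\phi\in k[\fg_1][1/\delta]$ be invariant modulo $k[\fg_1]$, with $\phi|_{\fm_1}$ a polynomial. Suppose that $\phi\notin k[\fg_1]$. Let $\delta=\prod\delta_i^{e_i}$ be the factorization into irreducibles, and choose positive integers $u,w$ with
$$u/w=\max_i\big(-\mathrm{ord}_{\delta_i}(\phi)/e_i\big).$$
Then $\psi=\phi^w\delta^u$ is a polynomial which does not vanish identically on the zero set $D$ of $\delta$. For $g\in G_0(k)$ we have $g\phi=\phi+h$ with $h$ a polynomial, so
$$g\psi-\psi=\sum_{j<w}\binom wj h^{w-j}\phi^j\delta^u .$$
Each term is divisible by every $\delta_i$. Thus $\psi$ is invariant as a function on $D(k)$. By (S), it is constant on each fibre of $\fg_1\to\fg_1/G_0$ contained in $D$. These fibres cover $D$, and each of them meets $\fm_1$. But $\psi$ vanishes on $D\cap\fm_1$, because $\phi|_{\fm_1}$ is a polynomial and $u>0$. So $\psi$ vanishes on $D$, a contradiction.
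\end{proo}

\begin{theo}\label{theo_engel}
Let $M$ be as in lemma~\ref{lemm_poles}. For every $R$-module $E$, restriction is an isomorphism
$$E[\fg_1]^{G_0}\longrightarrow\big(E[\fm_1]^{M_0}\big)^{N(R)}.$$
\end{theo}

\begin{proo}
We may assume that $E=A=R/p^\nu$. Since $N$ is smooth, $N_A$ is covered by the translates of $M_{0,A}$ under $N(R)$, so the target is $A[\fm_1]^N$. By lemma~\ref{lemm_regular}, each of its elements extends uniquely to an invariant element of $A[\fg_1][1/\delta]$. By lemma~\ref{lemm_poles}, this extension lies in $A[\fg_1]$.
\end{proo}

\section{The Chevalley morphism}\label{sec_chevalley}

In the first two subsections, $G$ is a graded reductive $R$-group satisfying the assumption of theorem~1.

\subsection{Invariants of an Engel subgroup}

If $p\mid m$, lemma~\ref{lemm_tori}(3) allows us to assume that $G$ is semisimple and simply connected. We then let $M\supset T$ be any Engel subgroup.

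If $p\nmid m$, let $T$ be any graded maximal torus such that $T_k$ is a Cartan torus. Let $\Psi$ be the set of roots whose differential vanishes on $\ft_1(k)$. The corresponding group $M$ is an Engel subgroup. Indeed, a generic element of $\ft_1(k)$ lies in $\fm_1^\circ$. Moreover, if $y\in\fm_1(k)$ then $y_s\in\fm_1(k)$. For a graded maximal torus $T'$ of the connected centralizer of $y_s$ in $M_k$, the space $\ft'_1$ contains $y_s$ and also $\ft_1(k)\subset\Lie Z(M_k)$. By maximality $y_s\in\ft_1(k)$, so $M$ is elementary.

In both cases, let $\fr$ be the Lie algebra of the radical of $M$. Write the simply connected cover of $M^{der}$ as $\prod H_i$, where each $H_i$ is the product of one $\sigma$-orbit of simple factors. Let $\ft_i\subset\fh_i$ be the Lie algebra of the maximal torus corresponding to $T$.

If $H$ is one of the $r$ simple factors of $H_i$, then $r\mid m'$ and $H$ is graded by $\mu_{m/r}$. The map $y\mapsto\sum_{j<r}\zeta^{-j}\sigma^jy$ identifies the representation $(H_0,\fh_1)$ with $(H_{i,0},\fh_{i,1})$. It respects nilpotence, semisimplicity and centers. The group $H$ is elementary, because $\fh_{i,k}\to\fm_k$ has central kernel.

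When $p\mid m$, the assumption on $p$ means that $\Z\Phi^\vee/\Z\Psi^\vee$ has no $p$-torsion for any closed subsystem $\Psi$ \cite{St2}. It follows that $p$ is not a torsion prime for $H$, and that $\bigoplus\fh_{i,k}\to\fg_k$ is injective.

So proposition~\ref{prop_elementary} applies to each $H_i$. We number these groups so that $H_1,\dots,H_n$ are those of kind (b), with invariants $f_1,\dots,f_n$. All the $f_i$ have the same degree $e$, namely $e=q$ if $p\mid m$, and $e=2$ otherwise.

\begin{prop}\label{prop_split}
We have $\fm_1=\fr_1\oplus\bigoplus_i\fh_{i,1}$ and $\ft_1=\fr_1\oplus\bigoplus_{i\le n}\ft_{i,1}$. For all $R$-modules $E$,
$$E[\fm_1]^{M_0}=E[\fr_1][f_1,\dots,f_n].$$
Every nilpotent element of $\fm_1(k)$ is $M_0$-unstable.
\end{prop}

\begin{proo}
Central isogenies induce isomorphisms on root spaces, so only the decomposition of $\ft_1$ is in question. If $p\mid m$, all its terms vanish. Assume $p\nmid m$. The elements of $\ft_{i,1}(k)$ are semisimple, hence central, so $\ft_{i,1}(k)=(\Lie Z(H_{i,k}))_1$. Thus $\ft_{i,1}$ has rank $1$ for $i\le n$ and is zero for $i>n$.

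Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices of $M$. The natural map $\ft_1\to(P^\vee\otimes R)_1$ has kernel $\fr_1$. Its image lies in $p(P^\vee\otimes R)_1$, since the roots of $M$ vanish on $\ft_1(k)$. Only the factors with $i\le n$ contribute to $(P^\vee\otimes R)_1$. They have type $A_1$ or $D_4$, and $p=2$ kills their fundamental groups. Hence the image lies in $(Q^\vee\otimes R)_1=\bigoplus\ft_{i,1}$, which proves the decomposition.

The invariants can now be computed one factor at a time, by lemma~\ref{lemm_tori}(2) and proposition~\ref{prop_elementary}. The last assertion follows from proposition~\ref{prop_unstable}. If $p\nmid m$ we apply it to $M_k$. If $p\mid m$ we apply it to the simple factors, noting that the components of a nilpotent element are nilpotent because $\bigoplus\fh_{i,k}\to\fg_k$ is injective.
\end{proo}

\subsection{The little Weyl group scheme}

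For $i\le n$ choose $v_i\in\fh_{i,1}(R)$ whose reduction is not nilpotent. If $p\nmid m$, we take for $v_i$ a basis of $\ft_{i,1}$. Rescale $f_i$ so that $f_i(v_i)=1$, and put
$$\fc=\fr_1\oplus Rv_1\oplus\dots\oplus Rv_n .$$
This is a subbundle of $\fg_1$, equal to $\ft_1$ if $p\nmid m$. Let $\lambda_i$ be the coordinate along $v_i$. Then $f_i$ restricts to $\lambda_i^e$, so $E[\fm_1]^{M_0}=E[\fc]^{\mu_e^n}$.

The group $J=GL(\fr_1)\times(\mathbb G_m^n\rtimes\mathfrak S_n)$ acts on $\fc$, and also on $\fm_1/M_0=\fr_1\times\mathbb A^n$. Let $[e]:J\to J$ raise the entries of $\mathbb G_m^n$ to the power $e$. The map $\fc\to\fm_1/M_0$ is equivariant along $[e]$. An element of $N(R)$ induces a graded automorphism of $M$, so it preserves $\fr_1$ and permutes the $f_i$ up to units. Thus $N(R)$ acts on $\fm_1/M_0$ through a finite subgroup $\Gamma\subset J(R)$. We view $\Gamma$ as a constant group scheme and define $\cW$ as the pullback of $[e]$ along $\Gamma\to J$. It is a finite flat extension
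$$1\to\mu_e^n\to\cW\to\Gamma\to1$$
which acts linearly on $\fc$, faithfully over $K$.

\begin{theo}\label{theo_local}
For every $R$-algebra $A$, restriction is an isomorphism $A[\fg_1]^{G_0}\to A[\fc]^{\cW}$. The space $\fc_K$ is a Cartan subspace, and $\cW(K)$ is its little Weyl group.
\end{theo}

\begin{proo}
By theorem~\ref{theo_engel} and proposition~\ref{prop_split},
$$A[\fg_1]^{G_0}=\big(A[\fm_1]^{M_0}\big)^\Gamma=\big(A[\fc]^{\mu_e^n}\big)^\Gamma=A[\fc]^{\cW}.$$
The space $\fc_K$ is commutative and consists of semisimple elements. The case $A=K$ shows that its dimension is the rank of the grading, so it is a Cartan subspace. Its little Weyl group and $\cW(K)$ are finite subgroups of $GL(\fc_K)$ with the same invariants. By Galois theory they are equal.
\end{proo}

\subsection{The case where $m$ is invertible}\label{sub_tame}

We now prove theorem~2.

\medskip

\noindent{\em Existence of Cartan tori.} By lemma~\ref{lemm_rigid}, \'etale locally on $S$ the graded group comes from a domain $R_0$ \'etale over $\Z[1/m]$. We may choose it with a graded maximal torus which is a Cartan torus in one geometric fibre. By theorem~\ref{theo_local}, the largest value of $\dim\ft_1$ at any closed point of $\Spec R_0$ is the rank of the generic fibre. By lemma~\ref{lemm_rigid}, this value does not change under extension of algebraically closed fields. So our torus is a Cartan torus in all fibres.

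\medskip

Let $T$ be any Cartan torus over $S$, and let $L=Z_G(C)$. The group $N_G(C)/L$ is finite \'etale, being a subquotient of the Weyl group of $G$. The image $W$ of the smooth group $N_{G_0}(C)$ is an open subgroup of it. The remaining assertions can be checked over the strict localizations $A$ of $S$. In residue characteristic $0$ they follow from lemma~\ref{lemm_rigid}, Vinberg's theorem and flat base change. So we may assume that $(G,T)$ is defined over $R$, with $p\nmid m$, and that $A$ is an $R$-algebra.

\medskip

\noindent{\em Finiteness of $W$.} Let $w\in W(K)$. Since $N_G(C)/L$ is constant, $w$ extends to an $R$-point of the smooth affine scheme $X=(G/L)^{\mu_m}$. The orbit maps of $G_0$ on $X$ are smooth, since their differentials are the degree $0$ parts of surjective maps. So the orbits in $X_k$ are open, and therefore closed. The sections $w$ and $1$ have the same image in $X/G_0$, because this is true over $K$. By (S), their reductions lie in the same orbit. By smoothness, $w=gL$ for some $g\in G_0(R)$. Thus $W(R)=W(K)$, and $W$ is constant.

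\medskip

\noindent{\em The image of the restriction map.} By theorem~\ref{theo_local} we have $W(R)=\cW(K)$ in $GL(\fc_K)$. So $W(R)$ surjects onto $\Gamma$ and contains the sign changes of the $\lambda_i$. Hence restriction is injective, which means that $\pi$ is schematically dominant, and it identifies
\begin{equation}\label{eq_image}
A[\fg_1]^{G_0}=A[\ft_1]^W\cap A[\fr_1][\lambda_1^2,\dots,\lambda_n^2].
\end{equation}
A root is trivial on $C$ if and only if it vanishes on $\ft_1(K)$. By proposition~\ref{prop_split}, all roots of $M$ have this property if and only if $n=0$. So the closed point is exceptional if and only if $n>0$, and then $p=2$.

If $n=0$, then (\ref{eq_image}) says that $\pi$ is an isomorphism. The same is true if $A$ has no $2$-torsion, because a polynomial invariant under $\lambda_i\mapsto-\lambda_i$ is then even in $\lambda_i$. Finally assume that $n>0$ and that $a\in A$ is nonzero with $2a=0$. The field extension $k(\ft_1)/k(\ft_1)^W$ is separable, so the derivation $\partial/\partial\lambda_1$ does not kill $k[\ft_1]^W$. Choose $F\in R[\ft_1]$ whose reduction is invariant and is not killed by it. Then $aF$ is $W$-invariant and is not even in $\lambda_1$, so $\pi$ is not an isomorphism. This proves theorem~2.

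\begin{exam}\label{ex_E7}
Let $p=2$ and $m=7$. Let $\mathcal C\subset\F_2^7$ be a cyclic code of dimension $3$. The lattice $Q=\{x\in\Z^7: x\bmod2\in\mathcal C\}$, with the form $\frac12\sum x_iy_i$, is the root lattice of $E_7$. Let $G$ be simply connected of this type, with $X_*(T)=Q$. The cyclic shift lifts to an element of order $7$ of $N_G(T)$. Identify the group it generates with $\mu_7$ in such a way that $\mathcal C\otimes k$ has no component of degree $1$. Then $\ft_1=(2R^7)_1$ has rank $1$, which is the maximum since $2\varphi(7)>7$. The root $x\mapsto x_1$ is nonzero on $\ft_1$ and vanishes on $\ft_1(k)$. So in characteristic $2$ the morphism $\pi$ is not an isomorphism, although it is one for the adjoint action of the same group.
\end{exam}

\subsection{Passage to an arbitrary base}\label{sub_global}

We prove theorem~1 in an \'etale neighbourhood of a point $s\in S$. If $s$ has characteristic $0$, we may assume that $2m$ is invertible and apply theorem~2.

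If $s$ has characteristic $p$, then over the strict localization $G$ comes from $R$, where we have constructed $\fc$ and $\cW$. These data descend to a subring $R_0\subset R$ which is \'etale over $\Z$ and has only one prime above $p$. On an \'etale neighbourhood of $s$, the graded group $G$ is pulled back from $R_0$. Assertion (ii) holds by theorem~\ref{theo_local}.

Over $K$ we have $(\fc,\cW)=(\ft'_1,W)$ for some Cartan torus $T'$. This equality spreads out to a faithfully flat \'etale $R_0[1/d]$-algebra $R_1\subset K$, for some multiple $d$ of $2mp$. As in subsection~\ref{sub_tame}, $T'$ is a Cartan torus over $R_1$. After inverting in $R_0$ the part of $d$ prime to $p$, the algebra $R\times R_1$ is faithfully flat over $R_0$. Assertion (i) holds over all $R$-algebras by theorem~\ref{theo_local}, and over all $R_1$-algebras by theorem~2. By descent it holds over all $R_0$-algebras. This proves theorem~1.

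\section{The torsion primes}\label{sec_torsion}

In this section $m=p$, and all groups are split, pinned and graded by the height modulo $p$. By lemma~\ref{lemm_tori}(3), we may take them simply connected.

\subsection{Reduction to three groups}

Embed the discrete valuation ring of theorem~3 in an algebraically closed field $\Omega$ and extend its valuation. Let $\cO$ be the valuation ring of $\Omega$, which is an $R$-algebra, and $\kappa$ its residue field. For a Cartan subspace $\fa\subset\fg_1(\Omega)$, put
$$\Lambda(\fa)=\{x\in\fa:\ f(x)\in\cO\ \text{ for all }f\in R[\fg_1]^{G_0}\}.$$
We say that $G$ has {\em property} (L) if $\Lambda(\fa)$ is a free $\cO$-submodule of $\fa$ of full rank. By conjugacy, this does not depend on $\fa$.

If a subbundle $\fc$ as in theorem~3 were finite over $\fg_1/G_0$, its coordinates would be integral over the invariants. We would then have $\Lambda(\fc(\Omega))=\fc(\cO)$. So it is enough to disprove (L).

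\begin{lemm}\label{lemm_heredity}
If {\rm(L)} fails for $(G_2,2)$, $(F_4,3)$ and $(E_8,5)$, then it fails for every simple group at every torsion prime of its root system.
\end{lemm}

\begin{proo}
Call a graded inclusion $H\subset G$ {\em finite} if $\fh_1/H_0\to\fg_1/G_0$ is finite over $R$. In this case, if a Cartan subspace $\fa$ for $H$ lies in a Cartan subspace $\fa'$ for $G$, then $\Lambda(\fa)=\fa\cap\Lambda(\fa')$. Over a valuation ring, the intersection of a lattice with a subspace is a direct summand of the lattice. So (L) for $G$ implies (L) for $H$.

By (S), (H) and lemma~\ref{lemm_kempf}, applied to $G_0$ acting on $\fg_1$, the following inclusions are finite:
\begin{itemize}
\item the derived group of a standard Levi subgroup, taking for $\tau$ the conjugation by an element of $T(k)$ whose connected centralizer is this Levi subgroup;
\item $G_2\subset Spin_8$ for $p=2$, and $F_4\subset E_6$ for $p=3$, taking for $\tau$ the pinned automorphism of order $3$ and $2$ respectively.
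\end{itemize}
Since $G_2\subset Spin_7\subset Spin_8$, the inclusion $G_2\subset Spin_7$ is also finite for $p=2$. Now every simple type with torsion prime $2$, other than $G_2$, has a Levi subgroup of type $B_3$ or $D_4$. Every simple type with torsion prime $3$, other than $F_4$, has one of type $E_6$. The prime $5$ occurs only for $E_8$.
\end{proo}

\subsection{The groups $G_2$, $F_4$ and $E_8$}

Let $(G,p)$ be one of the three pairs of lemma~\ref{lemm_heredity}. The group $G$ is both adjoint and simply connected, and has rank $2(p-1)$. In characteristic $0$ the grading has rank $2$. Its little Weyl group $W$ is the Shephard--Todd group $G(6,6,2)$, $G_5$ or $G_{16}$, of order $12$, $72$ or $600$; see the tables of stable gradings in \cite{RLYG}. We only need to know that $W$ is generated by elements of order $p$ and is not a $p$-group.

Let $\chi$ be the morphism sending $x\in\fg_1$ to the characteristic polynomial of $\ad x$ on $\fg$.

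\begin{lemm}\label{lemm_dim1}
The image $\chi(\fg_{1,k})$ has dimension $1$.
\end{lemm}

\begin{proo}
A subdiagram of type $A_{p-1}$ gives a graded subalgebra $\fsl_p\subset\fg_k$. The cyclic permutation matrix of degree $1$ has the identity matrix as its semisimple part. This is not central in $\fg_k$, since $G$ is adjoint. So $\chi$ is not constant.

Let $M$ be an Engel subgroup, with roots $\Psi$. By lemma~\ref{lemm_regular}, the semisimple part of a regular element is conjugate into $\Lie Z(M_k)$. It is therefore enough to show that this space has dimension at most $1$. Its dimension is the $p$-rank of $X^*(T)/\Z\Psi$. Suppose that it is at least $2$.

The smooth map $b$ is dominant over $K$, so $K[\fg_1]^{G_0}$ embeds in $K[\fm_1]^{M_0}$. By lemma~\ref{lemm_tori}(3), the grading of $M_K^{der}$ thus has rank at least $2$. On the cocharacters of a Cartan torus of this group, each primitive $p$-th root of unity then occurs at least twice. So $\Psi$ has the full rank $2(p-1)$, and $X^*(T)$ lies in the weight lattice $P(\Psi)$.

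It follows that $P(\Psi)/\Z\Psi$ has $p$-rank at least $2$. In rank $2(p-1)$ this forces $\Psi=A_{p-1}\times A_{p-1}$, and then $X^*(T)=P(\Psi)$. Dually, the coroot lattice of $G$ is $\Z\Psi^\vee$, an orthogonal sum of two nonzero lattices. But it is similar to the root lattice of $A_2$, $D_4$ or $E_8$, which is indecomposable. This is a contradiction.
\end{proo}

\begin{prop}
Property {\rm(L)} fails for the three pairs. Hence theorem~3 holds.
\end{prop}

\begin{proo}
Suppose that $\Lambda=\Lambda(\fa)$ is free of rank $2$. It is $W$-stable, and we claim that $\Lambda\otimes\kappa$ is an irreducible representation of $W$. Otherwise the elements of order $p$ act trivially on a stable line and on its quotient, so the image of $W$ in $GL(\Lambda\otimes\kappa)$ is a $p$-group. A finite subgroup of the kernel of $GL(\Lambda)\to GL(\Lambda\otimes\kappa)$ is also a $p$-group. Then $W$ would be a $p$-group, which it is not.

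The eigenvalues of $\ad x$ for $x\in\fa$ are linear forms $\alpha_j(x)$, permuted by $W$. They are integral on $\Lambda$, since the coefficients of $\chi$ are invariants. Let $\bar\alpha_j$ be their reductions. We have
$$\chi\big(\fg_1(\kappa)\big)=\Big\{\prod_j\big(t-\bar\alpha_j(y)\big):\ y\in\Lambda\otimes\kappa\Big\}.$$
Indeed, a point of $\fg_1(\kappa)$ lifts to $\fg_1(\cO)$. By Vinberg's theorem the lift has the same invariants as some element of $\fa$, which then lies in $\Lambda$. Conversely, an element of $\Lambda$ defines an $\cO$-point of $\fg_1/G_0$, whose reduction comes from $\fg_1(\kappa)$ by (S).

By irreducibility, the $\bar\alpha_j$ either all vanish or span the dual of $\Lambda\otimes\kappa$. So the right hand side has dimension $0$ or $2$. This contradicts lemma~\ref{lemm_dim1}.
\end{proo}

\end{document}
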